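\documentclass[12pt]{article}

\usepackage{latexsym}
\usepackage{amsmath,amssymb}
\usepackage{algorithm}
\usepackage{algpseudocode}

\algrenewcommand\algorithmicrequire{\textbf{Input:}}
\algrenewcommand\algorithmicensure{\textbf{Output:}}

\newcommand{\Item}{I_\sigma}
\newcommand{\Max}{{\mathcal C}_{\mathrm{max}}}
\newcommand{\MS}{{\mathcal S}}
\newcommand{\MC}{{\mathcal C}}
\newcommand{\MB}{{\mathcal B}}
\newcommand{\VJ}{V_{\langle J\rangle}}
\newcommand{\ttime}[1]{\theta_{#1,\mathrm{t}}}
\newcommand{\tspace}[1]{\theta_{#1,\mathrm{s}}}

\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newenvironment{proof}{\noindent{\scshape Proof:}}{\quad $\Box$\bigskip}

\title{Polynomial-delay Enumeration in Transitive Systems by Branching on Items}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a set system $(V,\MC\subseteq 2^V)$ in which each element carries a set of items. A member of $\MC$ is a {\em solution} if every larger member of $\MC$ has fewer common items. Haraguchi and Nagamochi proved that the solutions in a transitive system can be enumerated in delay polynomial in the input size, the running times of two oracles for maximal members, and the number of sets that the oracles return. Their proof, like their later extension to arbitrary systems, builds a family tree over the solutions. We give a short proof by plain backtracking, which decides for one item after another whether it is to be a common item. A single oracle call tells whether the decisions made so far lead to a solution. The proof uses neither transitivity nor the other oracle, attains the original delay bound, and lowers the space bound by a factor of $|V|$.
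\end{abstract}

\section{Introduction}
\label{sec:intro}

This paper gives a simpler proof of the main theorem of Haraguchi and Nagamochi~\cite{HN.2020a} on enumeration in transitive systems. We first recall their setting.

A {\em system} $(V,\MC)$ consists of a set $V$ of $n\geq 1$ elements and a family $\MC\subseteq 2^V$, whose members are called {\em components}. It is {\em transitive} if $X\cup Y\in\MC$ whenever $X,Y\in\MC$ and $X\cap Y$ contains a component. For $Y\subseteq V$, we write $\Max(Y)$ for the family of inclusion-wise maximal sets among the components contained in $Y$. The system is accessed through two oracles:
\begin{itemize}
\item[-] $\mathrm{L}_1(X,Y)$, for $\emptyset\neq X\subseteq Y\subseteq V$, finds a member of $\Max(Y)$ that contains $X$, if there is one, using $\ttime{1}$ time and $\tspace{1}$ space; and
\item[-] $\mathrm{L}_2(Y)$, for $\emptyset\neq Y\subseteq V$, finds the whole family $\Max(Y)$, using $\ttime{2}$ time and $\tspace{2}$ space.
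\end{itemize}
Let $\delta$ be a non-decreasing set function with $|\Max(Y)|\leq\delta(Y)$ for all $Y\subseteq V$. A {\em volume function} is a non-decreasing set function $\rho:2^V\to\mathbb{R}$. A set $X$ is {\em $\rho$-positive} if $\rho(X)>0$, and testing this costs $\ttime{\rho}$ time and $\tspace{\rho}$ space.

An {\em instance} $(V,\MC,I,\sigma)$ adds to a system a set $I$ of $q\geq 1$ items and a function $\sigma:V\to 2^I$. The set of items common to $X\subseteq V$ is $\Item(X)=\bigcap_{v\in X}\sigma(v)$. A component $X$ is a {\em solution} if
\[
\Item(Y)\subsetneq\Item(X)\quad\mbox{for all $Y\in\MC$ with $Y\supsetneq X$,}
\]
and $\MS$ is the family of solutions. The {\em delay} of an enumeration algorithm is the longest time that it runs without an output, including the time before the first output and after the last one.

Theorem~1 of \cite{HN.2020a} states that, in a transitive system, the $\rho$-positive solutions can be enumerated in
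\[
O\big(q\ttime{2}+(q(n+\ttime{1})+\ttime{\rho})q\delta(V)\big)\ \mbox{delay and}\
O\big((q+n+\tspace{1}+\tspace{2}+\tspace{\rho})n\big)\ \mbox{space.}
\]
We prove the following theorem, whose hypothesis is weaker and whose bounds are no larger.

\begin{thm}\label{thm:main}
Let $(V,\MC,I,\sigma)$ be an instance on any system, transitive or not, and let $\rho$ be a volume function. Without calling $\mathrm{L}_1$, we can output every $\rho$-positive solution exactly once in
\[
O\big(q\ttime{2}+(qn+\ttime{\rho})q\delta(V)\big)\ \mbox{delay and}\
O\big(q+n+\tspace{2}+\tspace{\rho}\big)\ \mbox{space.}
\]
\end{thm}

The proof in \cite{HN.2020a} (see also \cite{HN.2019,HN.2022}) arranges the solutions in a family tree. It defines the parent of a solution as a lexicographically first minimal superset solution, computes parents with $\mathrm{L}_1$, generates candidate children with $\mathrm{L}_2$, and controls the delay by Uno's alternating output method~\cite{U.2003}. The same authors removed transitivity in \cite{HN.2020b} by means of a more intricate parent. There the space bound is unchanged and the delay bound has the additional term $n(n+\ttime{1})q\delta(V)$, so Theorem~\ref{thm:main} implies that result too.

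Our proof needs no parent-child relation among solutions. It combines three known ideas.
\begin{itemize}
\item[-] Backtracking that expands a branch only if the branch contains a solution is classical~\cite{RT.1975}, and is now called flashlight search~\cite{MS.2019}.
\item[-] Comparing a closed item set with a prescribed prefix is the canonicity test of Ganter~\cite{G.2010}, Kuznetsov~\cite{K.1993} and Uno et al.~\cite{UAUA.2004}. Our test reduces to that kind of comparison when $\MC=2^V$.
\item[-] Lemma~2 of \cite{HN.2020a} finds the roots of the family tree, called bases, among the maximal components whose elements all carry one given item.
\end{itemize}
Our observation is that the argument for bases works for an arbitrary prefix of the common item set. It then supplies the test that flashlight search needs, and the rest of the family-tree construction can be dropped. The proof below relies on no cited result.

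The remaining sections are as follows.
\begin{itemize}
\item Section~\ref{sec:prel} fixes notation and conventions.
\item Section~\ref{sec:enum} proves Theorem~\ref{thm:main} and applies it to the enumeration of components.
\item Section~\ref{sec:conn} specializes the algorithm to connectors in a graph.
\item Section~\ref{sec:conc} concludes the paper.
\end{itemize}

\section{Preliminaries}
\label{sec:prel}

We write $[a,b]=\{i\in\mathbb{Z}\mid a\leq i\leq b\}$ and identify $I$ with $[1,q]$. For $J\subseteq I$, let $\VJ\triangleq\{v\in V\mid J\subseteq\sigma(v)\}$. With $\Item(\emptyset)=I$, the definitions give, for all $X,Y\subseteq V$,
\begin{align}
X\subseteq \VJ\ &\Longleftrightarrow\ J\subseteq\Item(X), \label{eq:galois}\\
X\subseteq Y\ &\Longrightarrow\ \Item(Y)\subseteq\Item(X). \label{eq:anti}
\end{align}
Each of $\VJ$ and $\Item(X)$ is computed in $O(qn)$ time and $O(q+n)$ space by scanning $\sigma$.

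As in \cite{HN.2020a}, space means working space, and $\tspace{2}$ includes the answer of $\mathrm{L}_2$. We assume $\delta(V)\geq 1$, since otherwise there is no component. We also allow the query $\mathrm{L}_2(\emptyset)$, whose answer is the empty family, or $\{\emptyset\}$ if the empty set is declared to be a component.\footnote{Whether $\emptyset\in\MC$ has to be known to any algorithm. For $V=\{v\}$ and $\sigma(v)=\emptyset$, the transitive families $\{V\}$ and $\{\emptyset,V\}$ have different solutions, but answer all queries on non-empty sets alike.}

\section{Enumerating Solutions in Set System}
\label{sec:enum}

\subsection{Defining Subproblems}

We classify the solutions according to which of the first $i$ items are common to them. For $i\in[0,q]$ and $J\subseteq[1,i]$, let
\[
\MS(i,J)\triangleq\{S\in\MS\mid \rho(S)>0,\ \Item(S)\cap[1,i]=J\}.
\]
The family to be enumerated is $\MS(0,\emptyset)$. For $i<q$, item $i+1$ is either common to a solution or not, so we have the disjoint union
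\begin{equation}\label{eq:split}
\MS(i,J)=\MS(i+1,J\cup\{i+1\})\ \sqcup\ \MS(i+1,J).
\end{equation}

\subsection{Defining Bases}

The {\em bases} for $(i,J)$ are the sets that pass the same two tests among those returned by $\mathrm{L}_2(\VJ)$:
\[
\MB(i,J)\triangleq\{C\in\Max(\VJ)\mid \rho(C)>0,\ \Item(C)\cap[1,i]=J\}.
\]

\begin{lem}\label{lem:base}
For $i\in[0,q]$ and $J\subseteq[1,i]$:
\begin{enumerate}
\item[{\rm (i)}] $\MB(i,J)\subseteq\MS(i,J)$;
\item[{\rm (ii)}] every $S\in\MS(i,J)$ is a subset of some $C\in\MB(i,J)$; and
\item[{\rm (iii)}] $\MB(i,J)=\MS(i,J)$ if $i=q$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) We have to show that each $C\in\MB(i,J)$ is a solution. Let $Y\supsetneq C$ be a component. The maximality of $C$ gives $Y\not\subseteq\VJ$, and so $J\not\subseteq\Item(Y)$ by \eqref{eq:galois}. Since $J\subseteq\Item(C)$, the inclusion $\Item(Y)\subseteq\Item(C)$ from \eqref{eq:anti} is strict.

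(ii) By \eqref{eq:galois}, $S$ is a component contained in $\VJ$, and hence is a subset of some $C\in\Max(\VJ)$. Then $\rho(C)\geq\rho(S)>0$. Moreover, \eqref{eq:galois} and \eqref{eq:anti} give
\[
J\subseteq\Item(C)\cap[1,i]\subseteq\Item(S)\cap[1,i]=J.
\]
Thus $C\in\MB(i,J)$.

(iii) For $i=q$, the sets $S\subseteq C$ in (ii) satisfy $\Item(S)=J=\Item(C)$. As $S$ is a solution, $S=C\in\MB(q,J)$. The other inclusion is (i).
\end{proof}

By (i) and (ii), $\MS(i,J)$ is empty if and only if $\MB(i,J)$ is empty.

\subsection{Traversing Search Tree}

Algorithm~\ref{alg:enum} applies \eqref{eq:split} recursively and stops at empty subproblems. The enumeration is started by {\sc Enum}$(0,\emptyset)$.

\begin{algorithm}[h]
\caption{{\sc Enum}$(i,J)$: Enumerating $\MS(i,J)$}
\label{alg:enum}
\begin{algorithmic}[1]
\Require An integer $i\in[0,q]$ and a set $J\subseteq[1,i]$.
\Ensure Each member of $\MS(i,J)$, exactly once.
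\State Compute $\MB(i,J)$ by filtering the answer of $\mathrm{L}_2(\VJ)$; \label{line:base}
\If{$i=q$}
  \State Output each member of $\MB(i,J)$
\ElsIf{$\MB(i,J)\neq\emptyset$}
  \State {\sc Enum}$(i+1,J\cup\{i+1\})$;\quad {\sc Enum}$(i+1,J)$ \label{line:rec}
\EndIf
\end{algorithmic}
\end{algorithm}

\begin{lem}\label{lem:enum}
{\sc Enum}$(i,J)$ outputs each member of $\MS(i,J)$ once, and nothing else. If every call takes at most $\tau$ time apart from its recursive calls, then {\sc Enum}$(0,\emptyset)$ has delay $O(q\tau)$.
\end{lem}
\begin{proof}
The first claim follows by induction on $q-i$. For $i=q$, it is Lemma~\ref{lem:base}(iii). For $i<q$, it follows from Lemma~\ref{lem:base}(ii) when $\MB(i,J)=\emptyset$, and from \eqref{eq:split} and the induction hypothesis otherwise.

Say that a call is {\em fruitful} if $\MS(i,J)\neq\emptyset$. By the first claim, an output occurs between the start and the return of each fruitful call. By Lemma~\ref{lem:base}(i), only fruitful calls make recursive calls.

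Take a time interval without an output. A fruitful call that is active at some moment of the interval cannot both start and return within it. It is therefore on the recursion stack at one of the two ends of the interval, and there are at most $2(q+1)$ such calls. Any other call that is active in the interval is the initial call or one of the two children of such a call. Hence the interval meets $O(q)$ calls and has length $O(q\tau)$.
\end{proof}

\noindent{\scshape Proof of Theorem~\ref{thm:main}:}
A call computes $\VJ$ in $O(qn)$ time and queries $\mathrm{L}_2$ once. It receives at most $\delta(\VJ)\leq\delta(V)$ components, each of which is tested, and possibly output, in $O(qn+\ttime{\rho})$ time. Lemma~\ref{lem:enum} with $\tau=O(\ttime{2}+(qn+\ttime{\rho})\delta(V))$ gives the correctness and the delay.

Line~\ref{line:base} needs $O(q+n+\tspace{2}+\tspace{\rho})$ space. This space is released before line~\ref{line:rec}, which does not use $\MB(i,J)$. We keep $J$ in one global array of $q$ bits, setting bit $i+1$ for the first recursive call and clearing it for the second. Each of the at most $q+1$ frames on the stack then takes $O(1)$ space.
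\quad$\Box$

\subsection{Enumerating Components}

To list all components, we use the reduction of \cite{HN.2020a}.

\begin{cor}\label{cor:comp}
In any system $(V,\MC)$ with a volume function $\rho$, the $\rho$-positive components can be enumerated in $O\big(n\ttime{2}+(n+\ttime{\rho})n\delta(V)\big)$ delay and $O(n+\tspace{2}+\tspace{\rho})$ space.
\end{cor}
\begin{proof}
Take $I=V$ and $\sigma(v)=V\setminus\{v\}$, so that $q=n$. Then $\Item(X)=V\setminus X$, and every component is a solution. Both $\Item(X)$ and $\VJ=V\setminus J$ are computed in $O(n)$ time without storing $\sigma$. Hence Lemma~\ref{lem:enum} applies with $\tau=O(\ttime{2}+(n+\ttime{\rho})\delta(V))$. The space bound is that of Theorem~\ref{thm:main}.
\end{proof}

\section{Connector Enumeration Problem}
\label{sec:conn}

\subsection{Problem Description}

Let $G$ be an undirected graph with a set $V$ of $n$ vertices and with $m$ edges, and let $\sigma:V\to 2^I$. Let $\MC_G$ consist of the non-empty vertex sets that induce connected subgraphs. The {\em connectors} are the solutions of $(V,\MC_G,I,\sigma)$.

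\subsection{Background}

\paragraph{Related studies.}
Sese et al.~\cite{SSF.2010} gave the search algorithm COPINE for this problem, and Haraguchi et al.~\cite{HMSN.2019} gave the output-polynomial algorithm COOMA. Boley et al.~\cite{BHPW.2010} obtained polynomial delay from a divide-and-conquer algorithm for closed sets. Their algorithm branches on elements rather than items. It requires a strongly accessible system, in which a component can be grown to any larger component through components, one element at a time. Transitive systems need not have this property, as $\MC=\{\emptyset,V\}$ with $n\geq 2$ shows. The family-tree algorithm lists connectors in $O(q^2(n+m)n)$ delay and $O((q+n+m)n)$ space~\cite{HN.2020a}. Watanabe et al.~\cite{WTH.2024} compare four algorithms for the problem experimentally.

\subsection{Formulation by Set System}

\begin{thm}\label{thm:conn}
The connectors can be enumerated in $O(q(m+qn))$ delay and $O(q+n+m)$ space.
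\end{thm}
\begin{proof}
Take $\rho\equiv 1$. The members of $\Max(Y)$ are the vertex sets of the connected components of the subgraph induced by $Y$, and a graph search finds them in $O(n+m)$ time and space. They are pairwise disjoint, so computing $\Item(C)$ for all of them takes $O(qn)$ time in total. Hence Lemma~\ref{lem:enum} applies with $\tau=O(m+qn)$. The space bound is that of Theorem~\ref{thm:main}.
\end{proof}

\section{Concluding Remarks}
\label{sec:conc}

We have derived the main theorems of \cite{HN.2020a,HN.2020b} from one fact: the answer to the single query $\mathrm{L}_2(\VJ)$ decides whether $J$ is a prefix of the common item set of some $\rho$-positive solution. The applications to $k$-edge- and $k$-vertex-connected subgraphs in \cite{HN.2020a} use the enumeration algorithm only through its main theorem and its corollary on components. Theorem~\ref{thm:main} and Corollary~\ref{cor:comp} can therefore be substituted there.

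Like the family-tree algorithms, Algorithm~\ref{alg:enum} may read an entire answer of $\mathrm{L}_2$ before it proceeds, and so its delay depends on $\delta(V)$. We do not address the question, raised in \cite{HN.2020b}, of whether polynomial delay is possible when $\mathrm{L}_2$ is only assumed to list its answer in polynomial delay.

\end{document}
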